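\documentclass[10pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\nC}{\nu_{\mathbb{C}}}
\newcommand{\nK}{\nu_{K}}
\newcommand{\rb}{\mathrm{b}}
\newcommand{\rf}{\mathrm{f}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\Of}{\Omega_{\mathrm{f}}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
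\newcommand{\fa}{\mathsf{a}}
\newcommand{\fb}{\mathsf{b}}
\newcommand{\fc}{\mathsf{c}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\fh}{\mathsf{h}}
\newcommand{\fj}{\mathsf{j}}
\newcommand{\fk}{\mathsf{k}}
\newcommand{\fm}{\mathsf{m}}
\newcommand{\fq}{\mathsf{q}}
\newcommand{\fs}{\mathsf{s}}
\newcommand{\ft}{\mathsf{t}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}

\title{Stiff and Fluid-Filled Fractures in Poroelastic Media\\ in the Limit of Vanishing Aperture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the quasi-static Biot equations in a medium containing a layer of relative width $\eps$ whose coefficients scale with powers of $\eps$. H\"orl, Kumar, and Rohde identified the limit $\eps\to0$ for soft layers with sufficiently weak Biot coupling. We first remove the restriction on the stiffness. This gives strong convergence in seven elastic regimes, including the plate-type models they conjectured, for every scaling of the conductivity. For isotropic layers, we then pass beyond the restriction on the coupling and obtain fluid-filled fracture models. At one critical scaling, the exchange with the bulk is governed by a time derivative of order $1/2$. At another, a pseudo-parabolic cubic law appears.
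\end{abstract}

\noindent\textbf{Key Words}\quad Poroelasticity, thin layer, vanishing aperture, Kirchhoff--Love plate, fractional interface law

\noindent\textbf{MSC Codes}\quad 35B40, 35R11, 74F10, 74K20, 76S05

\section{Introduction}

Faults, sealed joints, and debris-filled cracks are much thinner than they are long, and models of poroelastic media usually replace them by interfaces. The correct interface conditions depend on the contrast between the layer, which we call a fracture, and its surroundings. They can be found by sending the width-to-length ratio $\eps$ to zero while the elasticity, conductivity, storage coefficient, and Biot tensor of the fracture scale like $\eps^{\nC}$, $\eps^{\nK}$, $\eps^{\nu_\omega}$, and $\eps^{\nu_\alpha}$.

For the quasi-static Biot equations \cite{Biot}, H\"orl, Kumar, and Rohde \cite{HKR} determine this limit under two restrictions: the fracture is soft, $\nC\ge1$, and the coupling is moderate, $\nu_*:=\nC-2\nu_\alpha\le1$. They conjecture a plate-type limit for $\nC<1$. For a Biot tensor of order one, that is, $\nu_\alpha=0$, the two restrictions leave only the value $\nC=1$. We lift both of them.

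Theorem~\ref{thm:A} treats moderate coupling for all $\nC,\nK\in\R$, with Lipschitz aperture and bounded anisotropic coefficients. It settles the conjecture: a Kirchhoff--Love plate appears for $\nC\le-3$, a membrane for $-3<\nC\le-1$, and neither for $-1<\nC<1$. Theorem~\ref{thm:B} treats dominant coupling, $\nu_*>1$, for a homogeneous isotropic fracture. The limit is a fluid-filled fracture with a single pressure $p_\gamma$. The transition from an open to a sealed interface moves from $\nK=1$ to $\nK=\nu_*$. There, the usual Robin condition is replaced by
\[
\pm K\nabla p_\pm\cdot N=\tau\,\partial_t^{1/2}(p_\pm-p_\gamma)
\]
with an explicit constant $\tau$. For $\nu_*=3$, the skeleton is squeezed along the fracture, which produces a flux proportional to $a^3\nabla\partial_tp_\gamma$, where $a$ is the aperture. For isotropic fractures with $\nu_\omega=-1$ or $\nK\le1$, the two theorems together cover all exponents $(\nC,\nK,\nu_\alpha)\in\R^2\times[0,\infty)$.

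Rigorous results for Darcy flow without deformation can be found in \cite{HR}. In pure elasticity, membrane and plate limits of stiff inclusions are well known \cite{BKS,Caillerie}; see \cite{GLP} for perforated layers. An isolated poroelastic plate is derived in \cite{MM}. The work closest to Theorem~\ref{thm:A} is that of Licht, Orankitjaroen, and Weller \cite{LOW} on transient thermoelasticity, which has the same coupling structure. Using Trotter's theory, they obtain a large family of interface models, some with internal variables or an added heat capacity. The kinds of models in Theorem~\ref{thm:A} are therefore anticipated by these works. What the theorem contributes is their derivation for the quasi-static Biot system in the generality of \cite{HKR}.

Formal interface laws for coupled problems are derived in \cite{SRLD}. Nakagawa and Schoenberg \cite{NS} formally obtain frequency-dependent conditions that reflect pressure diffusion in a compliant layer. Fluid-filled fracture models are postulated in, e.g., \cite{GWGM}, and a compliance proportional to the cube of the thickness is familiar from thin biphasic layers \cite{ALZM}. A fractional derivative arising from a parabolic boundary layer is justified for a different problem in \cite{MNZ}. We know of no earlier convergence proof for the models in Theorem~\ref{thm:B}. Among our tools, the elimination of the displacement follows \cite{Showalter}, the plate scaling is classical \cite{Ciarlet}, and Korn's inequality on the whole domain is used as in \cite{HKR}. The passage from stationary to time-dependent problems adapts standard ideas on Mosco and spectral convergence \cite{KS,Mosco}.

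Section~\ref{sec:2} sets up the problem. Section~\ref{sec:3} states the a~priori estimate and the convergence theorems, and Section~\ref{sec:4} presents the limit models. The proofs follow in Sections~\ref{sec:5} to~\ref{sec:7}. Appendix~\ref{sec:A} contains two lemmas on degenerate evolution equations.

\section{Poroelasticity with Full-Dimensional Fracture}\label{sec:2}

\subsection{Notation}

We write points of $\R^n$, $n\ge2$, as $(y,s)\in\R^{n-1}\times\R$, set $N:=(0,1)$, and split vectors as $v=(v_\parallel,v_N)$. With $\zeta\odot N:=\sym(\zeta\otimes N)$, every symmetric matrix can be written uniquely as $F=F_\parallel+\zeta\odot N$ with $F_\parallel N=0$. We regard $F_\parallel$ as a matrix of size $n-1$. The symmetrized Jacobians with respect to $(y,s)$ and $y$ are $e$ and $e_y$. The time interval is $I:=(0,T)$. Constants hidden in $\lesssim$ do not depend on $\eps$, which is always assumed to be sufficiently small. As in \cite{HKR}, we set
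\[
\iota(\nu):=\tfrac12(\nu+1),\qquad \theta(\nu):=\max\{0,\tfrac12(\nu-1)\}.
\]

\subsection{Geometric Setting}

Let $\gamma\subset\R^{n-1}$ be a bounded Lipschitz domain, and let $a_\pm$ be Lipschitz functions with $a:=a_++a_->0$ on $\overline\gamma$. The reference domains are
\[
\Omega_\pm:=\{y\in\gamma,\ 0<\pm s<1\},\qquad \Of:=\{y\in\gamma,\ -a_-(y)<s<a_+(y)\}.
\]
The physical domain $\Omega^\eps$ is obtained by gluing the images of $\Omega_\pm$ under $(y,s)\mapsto(y,s\pm\eps a_\pm(y))$ to the image of $\Of$ under $(y,s)\mapsto(y,\eps s)$. In reference coordinates, the physical gradient is
\[
\nabla^\eps=(\nabla_y\mp\eps\nabla a_\pm\,\partial_s,\ \partial_s)\ \text{ in }\Omega_\pm,\qquad \nabla^\eps=(\nabla_y,\ \eps^{-1}\partial_s)\ \text{ in }\Of,
\]
and we set $e^\eps(v):=\sym\nabla^\eps v$. The indices $\rb$, $\rf$, and $\gamma$ on scalar products and norms refer to $L^2(\Omega_+\cup\Omega_-)$, $L^2(\Of)$, and $L^2(\gamma)$. Functions on $\gamma$ are also regarded as functions on $\Of$. We write $\overline h:=\int_{-a_-}^{a_+}h\,ds$ and $\jump h:=h_+|_\gamma-h_-|_\gamma$. The traces $T_\pm h(y):=h(y,\pm a_\pm(y))$ are bounded from $H^1_N:=\{h\in L^2(\Of):\partial_sh\in L^2(\Of)\}$ to $L^2(\gamma)$, and
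\begin{equation}\label{eq:poin}
\|h-T_\pm h\|_\rf\lesssim\|\partial_sh\|_\rf .
\end{equation}

\subsection{Full-Dimensional Biot System}

The displacement $u$ and the pressure head $p$ satisfy
\begin{equation}\label{eq:biot}
-\nabla\cdot\bigl(\C e(u)-(p+G)\alpha\bigr)=f,\qquad \partial_t\bigl(\omega p+\alpha:e(u)\bigr)-\nabla\cdot(K\nabla p)=q
\end{equation}
in $\Omega^\eps\times I$, where the gravitational potential $G$ is a fixed linear function. In reference coordinates, the data are denoted by $f^\eps$, $q^\eps$, $G^\eps$, and the initial pressure head by $p_0^\eps$. The coefficients are $\C^\eps,K^\eps,\omega^\eps,\alpha^\eps$ in $\Omega_\pm$ and
\[
\eps^{\nC}\C^\eps,\qquad\eps^{\nK}K^\eps,\qquad\eps^{\nu_\omega}\omega^\eps,\qquad\eps^{\nu_\alpha}\alpha^\eps\qquad\text{in }\Of .
\]

The displacement vanishes on $\partial\Omega^\eps$. The pressure head vanishes on given measurable parts of $\gamma\times\{\pm1\}$ and at all lateral boundary points with $y\in\Gamma_\rD$. Here, $\Gamma_\rD\subset\partial\gamma$ is empty or has positive measure. The rest of the boundary is impermeable. Let $V_\rb$ and $\Phi_\rb$ be the spaces of pairs $v_\pm$ and $\phi_\pm$ of $H^1$-functions on $\Omega_\pm$ that satisfy these Dirichlet conditions. Let $V$ and $\Phi$ be the corresponding spaces of triples on $\Omega_\pm$ and $\Of$ with $v_\pm|_\gamma=T_\pm v_\rf$ and $\phi_\pm|_\gamma=T_\pm\phi_\rf$. Finally, $H^1_\rD(\gamma):=\{\psi\in H^1(\gamma):\psi|_{\Gamma_\rD}=0\}$.

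\subsection{Scaled Weak Formulation}

Throughout, $\nu_\omega\ge-1$. We define
\begin{align*}
\nu_*&:=\nC-2\nu_\alpha, & \nu_\parallel&:=\theta(\nC)+\min\{0,\iota(\nC)\},\\
\nu_p&:=\min\{\iota(\nu_\omega),\theta(\nK)\}, & \nu_N&:=\theta(\nC)+\min\{0,\iota(\nC)+1\},
\end{align*}
and $\Lambda_\eps v:=(\eps^{\nu_\parallel}v_\parallel,\eps^{\nu_N}v_N)$. Note that $\nu_p=0$ if and only if $\nK\le1$ or $\nu_\omega=-1$. We embed $V$ and $\Phi$ into fixed Hilbert spaces by
\begin{align*}
\cP_\eps v&:=\bigl(v_\pm,\ \Lambda_\eps v_\rf,\ \eps^{\iota(\nC)}e^\eps(v_\rf)\bigr)\in\cX:=V_\rb\times L^2(\Of)^n\times L^2(\Of;\R^{n\times n}_{\mathrm{sym}}),\\
\cQ_\eps\phi&:=\bigl(\phi_\pm,\ \eps^{\nu_p}\phi_\rf,\ \eps^{\iota(\nK)}\nabla^\eps\phi_\rf\bigr)\in\cY:=\Phi_\rb\times L^2(\Of)\times L^2(\Of)^n,
\end{align*}
and set $X_\eps:=\cP_\eps V$ and $Y_\eps:=\cQ_\eps\Phi$. For $U=(u_\pm,u_\rf,E)$ and $W=(v_\pm,v_\rf,F)$ in $\cX$, and for $P=(p_\pm,p_\rf,\xi)$ and $\Psi=(\phi_\pm,\phi_\rf,\xi')$ in $\cY$, let
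\begin{align*}
\fc_\eps(U,W)&:=\ip{\C^\eps e^\eps(u)}{e^\eps(v)}_\rb+\ip{\C^\eps E}{F}_\rf,\\
\fb_\eps(\Psi,W)&:=\ip{\phi\,\alpha^\eps}{e^\eps(v)}_\rb+\eps^{(1-\nu_*)/2-\nu_p}\ip{\phi_\rf\,\alpha^\eps}{F}_\rf,\\
\fm_\eps(P,\Psi)&:=\ip{\omega^\eps p}{\phi}_\rb+\eps^{\nu_\omega+1-2\nu_p}\ip{\omega^\eps p_\rf}{\phi_\rf}_\rf,\\
\fk_\eps(P,\Psi)&:=\ip{K^\eps\nabla^\eps p}{\nabla^\eps\phi}_\rb+\ip{K^\eps\xi}{\xi'}_\rf,\\
\ff_\eps(W)&:=\ip{f^\eps}{v}_\rb+\ip{\eps\Lambda_\eps^{-1}f^\eps}{v_\rf}_\rf+\ip{G^\eps\alpha^\eps}{e^\eps(v)}_\rb+\eps^{(1-\nu_*)/2}\ip{G^\eps\alpha^\eps}{F}_\rf,\\
\fq_\eps(\Psi)&:=\ip{q^\eps}{\phi}_\rb+\ip{\eps^{1-\nu_p}q^\eps}{\phi_\rf}_\rf .
\end{align*}
A weak solution of \eqref{eq:biot} is a pair $(U^\eps,P^\eps)=(\cP_\eps u^\eps,\cQ_\eps p^\eps)\in L^2(I;X_\eps\times Y_\eps)$ such that
\begin{subequations}\label{eq:weak}
\begin{gather}
\fc_\eps(U^\eps,W)-\fb_\eps(P^\eps,W)=\ff_\eps(W),\label{eq:weak-a}\\
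\fm_\eps(P^\eps(t)-P_0^\eps,\Psi)+\fb_\eps(\Psi,U^\eps(t)-U^\eps_0)+\int_0^t\fk_\eps(P^\eps,\Psi)\,dt'=\int_0^t\fq_\eps(\Psi)\,dt'
\end{gather}
\end{subequations}
for all $(W,\Psi)\in X_\eps\times Y_\eps$ and almost all $t\in I$. Here, $P_0^\eps:=\cQ_\eps p_0^\eps$, and $U_0^\eps\in X_\eps$ solves \eqref{eq:weak-a} at $t=0$ with $P_0^\eps$ in place of $P^\eps$. This is the transformed problem of \cite[Sect.~2.6]{HKR}, with the flow equation integrated in time.

\section{A~Priori Estimates and Convergence}\label{sec:3}

The first assumption is in force throughout. It is combined with one of the two that follow it.

\begin{assumption}\label{asm:0}
As $\eps\to0$, we assume the following.
\begin{itemize}
\item[$(\mathbb A_{\C})$] The coefficients $\C^\eps,K^\eps,\omega^\eps,\alpha^\eps$ converge to $\C,K,\omega,\alpha$ in $L^\infty$ on $\Omega_\pm$ and $\Of$. The tensor $\C^\eps$ has the major and minor symmetries, and $K^\eps$ and $\alpha^\eps$ are symmetric. Moreover, $\C^\eps F:F\gtrsim|F|^2$ for symmetric $F$, $K^\eps\xi\cdot\xi\gtrsim|\xi|^2$, and $\omega^\eps\gtrsim1$.
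\item[$(\mathbb A_f)$] $f^\eps\to f$ in $H^1(I;L^2(\Omega_\pm)^n)$ and $\eps\Lambda_\eps^{-1}f^\eps\to f^\eff$ in $H^1(I;L^2(\Of)^n)$.
\item[$(\mathbb A_q)$] $q^\eps\to q$ in $L^2(I;L^2(\Omega_\pm))$ and $\eps^{1-\nu_p}q^\eps\to q^\eff$ in $L^2(I;L^2(\Of))$.
\end{itemize}
\end{assumption}

\begin{assumption}[Moderate coupling]\label{asm:A}
We have $\nu_*\le1-2\nu_p$ and $p_0^\eps\in\Phi$. There is an element $P_0=(p_{0,\pm},p_{0,\rf},\xi_0)$ of the space $Y_0$ from Table~\ref{tab:Y} such that $p^\eps_{0,\pm}\to p_{0,\pm}$ and $\eps^{\nu_p}p^\eps_{0,\rf}\to p_{0,\rf}$ in $L^2$.
\end{assumption}

\begin{assumption}[Dominant coupling]\label{asm:B}
We have $\nu_*>1$, $\nu_\alpha\ge0$, and $\nu_p=0$. There are positive constants $\mu_\rf,M_\rf,K_\rf,\alpha_\rf$ such that, in $\Of$,
\[
\C^\eps F=2\mu_\rf F+(M_\rf-2\mu_\rf)(\tr F)\,\mathrm{Id},\qquad K^\eps=K_\rf\,\mathrm{Id},\qquad\alpha^\eps=\alpha_\rf\,\mathrm{Id},\qquad f^\eps=0 .
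\]
Moreover, $p_0^\eps=0$ and $G^\eps=0$. If $\nu_*\ge3$, then $\Gamma_\rD=\emptyset$.
\end{assumption}

\begin{theorem}\label{thm:apriori}
Under Assumption~\ref{asm:A} or~\ref{asm:B}, problem \eqref{eq:weak} has a unique solution, and
\[
\|U^\eps\|_{C(\overline I;\cX)}+\|P^\eps\|_{L^2(I;\cY)}\lesssim1 .
\]
\end{theorem}

\begin{theorem}\label{thm:A}
Let $\nC,\nK\in\R$ be arbitrary and let Assumption~\ref{asm:A} hold. Then the limit problem of Section~\ref{sec:4A} has a unique solution $(U,P)$, and the following holds as $\eps\to0$.
\begin{itemize}
\item[(i)] $U^\eps\to U$ in $C(\overline I;\cX)$, $P^\eps\to P$ in $L^2(I;\cY)$, and $p_\pm^\eps\to p_\pm$ in $C(\overline I;L^2(\Omega_\pm))$.
\item[(ii)] If the convergences in $(\mathbb A_f)$ and $(\mathbb A_q)$ hold with one more time derivative, then $(U^\eps,P^\eps)\to(U,P)$ in $H^1(t_0,T;\cX\times\cY)$ for every $t_0>0$.
\end{itemize}
\end{theorem}

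\begin{theorem}\label{thm:B}
Let $\nK\in\R$ be arbitrary and let Assumption~\ref{asm:B} hold. Then the limit problem \eqref{eq:weakB} has a unique solution $(u_\pm,p_\pm,p_\gamma)$. As $\eps\to0$,
\begin{align*}
u^\eps_\pm&\to u_\pm&&\text{in }C(\overline I;H^1(\Omega_\pm)^n),\\
p^\eps_\pm&\to p_\pm&&\text{in }C(\overline I;L^2(\Omega_\pm))\cap L^2(I;H^1(\Omega_\pm)),\\
p^\eps_\rf&\to p_\gamma&&\text{in }L^2(I;L^2(\Of)).
\end{align*}
\end{theorem}

\begin{remark}
(i) The two Biot exponents of \cite{HKR} correspond to $\nu_\alpha=\min\{\nu_\alpha^\parallel,\nu_\alpha^\perp\}$. For $\nu_p=0$, Theorem~\ref{thm:A} covers all exponents admitted there. It does not require a drained boundary part, a piecewise constant or block-diagonal Biot tensor, or an extra hypothesis for uniqueness at $\nK=-1$.

(ii) In three respects, \cite{HKR} is more general. It allows arbitrary Dirichlet sets on the lateral boundary, it admits a smaller tangential exponent $\nu_\alpha^\parallel$ if $\nu_p>0$, and it obtains convergence of time derivatives up to $t=0$ for well-prepared data.

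(iii) We do not treat $\nu_*>1-2\nu_p$ outside Assumption~\ref{asm:B}, and we prove no convergence rates.
\end{remark}

\section{Limit Models}\label{sec:4}

In every regime, \eqref{eq:biot} holds in $\Omega_\pm$ with the limit coefficients. We write $\sigma:=\C e(u)-(p+G)\alpha$ for the bulk stress. The theorems refer to the weak formulations, and the strong forms obtained by integration by parts serve as interpretation. In $\Of$, we set $\omega^\eff:=\omega$ if $\nu_\omega+1=2\nu_p$ and $\omega^\eff:=0$ otherwise. For $\nK=-1$, we define the uniformly elliptic matrix $K_\gamma$ by
\[
K_\gamma\xi\cdot\xi:=\int_{-a_-}^{a_+}\min_{\zeta\in\R}K(\xi,\zeta)\cdot(\xi,\zeta)\,ds\qquad(\xi\in\R^{n-1}).
\]
For $\nK\neq-1$, we set $K_\gamma:=0$.

\subsection{Limit Models with Moderate Coupling}\label{sec:4A}

In $\Of$, let $\alpha^\eff:=\alpha$ if $\nu_*=1-2\nu_p$ and $\alpha^\eff:=0$ otherwise, and let $G^\eff:=\lim_{\eps\to0}\eps^{\nu_p}G^\eps$. Under Assumption~\ref{asm:A}, the forms $\fc_\eps,\fb_\eps,\fm_\eps,\fk_\eps$ converge in operator norm. Their limits $\fc_0,\fb_0,\fm_0,\fk_0$ contain $\nabla$ instead of $\nabla^\eps$ in the bulk and the coefficients $\C,\alpha^\eff,\omega^\eff,K$ in the fracture. Likewise, $\ff_\eps\to\ff_0$ in $H^1(I;\cX')$ and $\fq_\eps\to\fq_0$ in $L^2(I;\cY')$.

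\emph{The limit problem is \eqref{eq:weak} with $\eps=0$, the initial value $P_0$, and the spaces $X_0$ and $Y_0$ from Tables~\ref{tab:X} and~\ref{tab:Y}.}

\begin{table}[ht]
\centering\small
\caption{Conditions for $(v_\pm,v_\rf,F)\in\cX$ to belong to $X_0$. For $\nC<1$, $FN$ is arbitrary and $\eta,w$ are functions on $\gamma$, with $\eta\in H^1_0(\gamma)^{n-1}$ if $\nC\le-1$ and $w\in H^2_0(\gamma)$ if $\nC\le-3$.}\label{tab:X}
\medskip
\begin{tabular}{l|l|l|l|l}
&fracture&$v_\pm|_\gamma$&$v_\rf$&strain\\\hline
$\nC>1$&very soft&free&in $H^1_N$, $T_\pm v_\rf=0$&$F=\partial_sv_\rf\odot N$\\
$\nC=1$&soft&$T_\pm v_\rf$&in $H^1_N$&$F=\partial_sv_\rf\odot N$\\
$-1<\nC<1$&neutral&$(\eta,w)$&$(\eta,w)$&$F_\parallel=0$\\
$\nC=-1$&membrane&$(\eta,w)$&$(\eta,w)$&$F_\parallel=e_y(\eta)$\\
$-3<\nC<-1$&inextensible&$(0,w)$&$(\eta,w)$&$F_\parallel=e_y(\eta)$\\
$\nC=-3$&plate&$(0,w)$&$(\eta-s\nabla w,w)$&$F_\parallel=e_y(\eta)-s\nabla^2w$\\
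$\nC<-3$&rigid&$0$&$(\eta-s\nabla w,w)$&$F_\parallel=e_y(\eta)-s\nabla^2w$
\end{tabular}
\end{table}

\begin{table}[ht]
\centering\small
\caption{Conditions for $(\phi_\pm,\phi_\rf,\xi)\in\cY$ to belong to $Y_0$. For $\nK<1$, $\xi_N$ is arbitrary.}\label{tab:Y}
\medskip
\begin{tabular}{l|l|l}
&pressure head&gradient\\\hline
$\nK<-1$&$\phi_\rf=\phi_\pm|_\gamma\in H^1_\rD(\gamma)$ is constant&$\xi_\parallel\in\nabla H^1_\rD(\gamma)$\\
$\nK=-1$&$\phi_\rf=\phi_\pm|_\gamma\in H^1_\rD(\gamma)$&$\xi_\parallel=\nabla\phi_\rf$\\
$-1<\nK<1$&$\phi_\rf=\phi_\pm|_\gamma$&$\xi_\parallel=0$\\
$\nK=1$&$\phi_\rf\in H^1_N$, $T_\pm\phi_\rf=\phi_\pm|_\gamma$&$\xi=\partial_s\phi_\rf\,N$\\
$1<\nK\le\nu_\omega+2$&$\phi_\rf\in H^1_N$, $T_\pm\phi_\rf=0$&$\xi=\partial_s\phi_\rf\,N$\\
$\nK>\nu_\omega+2$&no condition&$\xi=0$
\end{tabular}
\end{table}

For $\nC\ge1$, the mechanical models are those of \cite[Sect.~4.2]{HKR}, so we describe only the case $\nC<1$.

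\subsubsection{Mechanics Equation}

Testing with $(0,0,\zeta\odot N)$ gives $(\C E-(p_\rf+G^\eff)\alpha^\eff)N=0$, which determines $EN$. Define the positive definite matrix $C^N$ by $C^N\zeta:=(\C(\zeta\odot N))N$. For tangential symmetric matrices $F,F'$, let
\begin{align*}
\C^\red F:F'&:=\C F:F'-(\C F)N\cdot(C^N)^{-1}(\C F')N,\\
\alpha^\red:F&:=\alpha^\eff:F-\alpha^\eff N\cdot(C^N)^{-1}(\C F)N,\qquad
\omega^\red:=\alpha^\eff N\cdot(C^N)^{-1}\alpha^\eff N .
\end{align*}
The fracture stress is then $\Sigma:=\C^\red E_\parallel-(p_\rf+G^\eff)\alpha^\red$. Together with the constraints in Table~\ref{tab:X}, we obtain on $\gamma$
\begin{align*}
-\mathbf 1_{\nC\le-1}\dv\overline\Sigma-\mathbf 1_{\nC\ge-1}\jump{\sigma N}_\parallel&=\overline{f^\eff_\parallel},\\
-\mathbf 1_{\nC\le-3}\dv\bigl(\dv\overline{s\Sigma}+\overline{sf^\eff_\parallel}\bigr)-\mathbf 1_{\nC\ge-3}\jump{\sigma N}_N&=\overline{f^\eff_N}.
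\end{align*}
For $\nC<-1$, the function $\eta$ is not a bulk trace but an internal variable, and the same is true of $w$ for $\nC<-3$. These variables still act on the flow if $\alpha^\red\ne0$.

\subsubsection{Flow Equation}

Up to a term independent of time, the fluid content of the fracture is $\vartheta:=(\omega^\eff+\omega^\red)p_\rf+\alpha^\red:E_\parallel$. For $\nK<1$, we have $p_\pm|_\gamma=p_\rf$ and
\[
\partial_t\overline\vartheta-\dv(K_\gamma\nabla p_\rf)=\overline{q^\eff}+\jump{K\nabla p\cdot N}\qquad\text{on }\gamma .
\]
If $p_\rf$ is constrained to be constant, this equation is integrated over $\gamma$, or omitted if the constant must be zero. For $\nK\ge1$, we have
\[
\partial_t\vartheta-\mathbf 1_{\nK\le\nu_\omega+2}\,\partial_s\bigl((KN\cdot N)\partial_sp_\rf\bigr)=q^\eff\qquad\text{in }\Of .
\]
The normal flux is continuous across both faces if $\nK=1$, and the bulk flux across $\gamma$ vanishes if $\nK>1$.

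\subsection{Limit Models with Dominant Coupling}

The effective coefficients are $K_\gamma=\mathbf 1_{\nK=-1}\,aK_\rf$ and
\[
\alpha_\gamma:=\mathbf 1_{\nu_\alpha=0}\,\alpha_\rf,\qquad 
B_\gamma:=\mathbf 1_{\nu_*=3}\,\frac{\alpha_\rf^2a^3}{12\mu_\rf},\qquad
\tau:=\alpha_\rf\sqrt{K_\rf/M_\rf}.
\]
On $\gamma\times I$, the strong form reads
\begin{gather*}
\sigma_\pm N=-\alpha_\gamma p_\gamma N,\\
\partial_t\bigl(\overline{\omega^\eff}\,p_\gamma+\alpha_\gamma\jump u\cdot N\bigr)-\dv\bigl(K_\gamma\nabla p_\gamma+B_\gamma\nabla\partial_tp_\gamma\bigr)=\overline{q^\eff}+\jump{K\nabla p\cdot N},\\
\begin{cases}
p_\pm=p_\gamma&\text{if }\nK<\nu_*,\\
\pm K\nabla p_\pm\cdot N=\tau\,\partial_t^{1/2}(p_\pm-p_\gamma)&\text{if }\nK=\nu_*,\\
K\nabla p_\pm\cdot N=0&\text{if }\nK>\nu_* .
\end{cases}
\end{gather*}
Here, $\partial_t^{1/2}h:=\partial_t\int_0^t(\pi(t-t'))^{-1/2}h(t')\,dt'$. If $\nK<-1$ or $\nu_*>3$, then $p_\gamma$ is constant in space, and the mass balance is understood as above.

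For the weak form, let $Y^\circ$ consist of all $\phi=(\phi_\pm,\phi_\gamma)\in\Phi_\rb\times L^2(\gamma)$ such that
\begin{itemize}
\item $\phi_\pm|_\gamma=\phi_\gamma$ if $\nK<\nu_*$,
\item $\phi_\gamma\in H^1_\rD(\gamma)$ if $\nK\le-1$ or $\nu_*\ge3$,
\item $\phi_\gamma$ is constant if $\nK<-1$ or $\nu_*>3$.
\end{itemize}
The component $\phi_\gamma$ carries the $H^1$-norm when the second condition applies. We set
\begin{align*}
\fc^\circ(u,v)&:=\ip{\C e(u)}{e(v)}_\rb,\qquad
\fb^\circ(\phi,v):=\ip{\phi\alpha}{e(v)}_\rb+\alpha_\gamma\ip{\phi_\gamma}{\jump v\cdot N}_\gamma,\\
\fm^\circ(p,\phi)&:=\ip{\omega p}{\phi}_\rb+\ip{\omega^\eff p_\gamma}{\phi_\gamma}_\rf+\ip{B_\gamma\nabla p_\gamma}{\nabla\phi_\gamma}_\gamma,\\
\fk^\circ(p,\phi)&:=\ip{K\nabla p}{\nabla\phi}_\rb+\ip{K_\gamma\nabla p_\gamma}{\nabla\phi_\gamma}_\gamma,\\
\ft^\circ(p,\phi)&:=\mathbf 1_{\nK=\nu_*}\,\tau\textstyle\sum_\pm\ip{p_\pm-p_\gamma}{\phi_\pm-\phi_\gamma}_\gamma .
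\end{align*}
The limit problem is to find $(u,p)\in L^2(I;V_\rb\times Y^\circ)$ such that
\begin{subequations}\label{eq:weakB}
\begin{gather}
\fc^\circ(u,v)-\fb^\circ(p,v)=\ip fv_\rb,\\
\fm^\circ(p(t),\phi)+\fb^\circ(\phi,u(t)-u_0)+\int_0^t\Bigl(\fk^\circ(p,\phi)+\frac{\ft^\circ(p(t'),\phi)}{\sqrt{\pi(t-t')}}\Bigr)dt'
=\int_0^t\bigl(\ip q\phi_\rb+\ip{q^\eff}{\phi_\gamma}_\rf\bigr)dt'
\end{gather}
\end{subequations}
for all $(v,\phi)\in V_\rb\times Y^\circ$ and almost all $t$. Here, $u_0\in V_\rb$ solves $\fc^\circ(u_0,v)=\ip{f(0)}v_\rb$ for all $v\in V_\rb$.

\section{Proof of Theorem~\ref{thm:apriori}}\label{sec:5}

From now on, $\iota$ and $\theta$ without argument stand for $\iota(\nC)$ and $\theta(\nC)$.

\begin{lemma}\label{lem:korn}
The spaces $X_\eps$ and $Y_\eps$ are closed, and
\begin{equation}\label{eq:coerc}
\|W\|_\cX^2\lesssim\fc_\eps(W,W)\ \text{ on }X_\eps,\qquad\|\Psi\|_\cY^2\lesssim(\fm_\eps+\fk_\eps)(\Psi,\Psi)\ \text{ on }Y_\eps .
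\end{equation}
Moreover, for $v\in V$ and $z:=\eps^\iota(v_{\rf,\parallel},\eps v_{\rf,N})$,
\begin{equation}\label{eq:korn}
\|\partial_sv_\rf\|_\rf\lesssim(\eps^{1/2}+\eps^{1-\iota})\|\cP_\eps v\|_\cX,\qquad\|z\|_{H^1(\Of)}\lesssim\|\cP_\eps v\|_\cX .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal N^2:=\fc_\eps(\cP_\eps v,\cP_\eps v)$ and $F:=\eps^\iota e^\eps(v_\rf)$. In the bulk, $|\nabla^\eps v-\nabla v|\lesssim\eps|\nabla v|$, so Korn's inequality gives $\|v_\pm\|_{H^1}\lesssim\mathcal N$. On $H^1_0(\Omega^\eps)^n$, Korn's inequality holds with the constant $\sqrt2$. Hence
\[
\eps^{-1}\|\partial_sv_\rf\|_\rf^2\le\eps\|\nabla^\eps v_\rf\|_\rf^2\le2\|e^\eps(v)\|_\rb^2+2\eps\|e^\eps(v_\rf)\|_\rf^2\lesssim(1+\eps^{1-2\iota})\mathcal N^2 .
\]
With \eqref{eq:poin}, this yields $\eps^\theta\|v_\rf\|_\rf\lesssim\mathcal N$. The field $z$ vanishes on the lateral boundary of the Lipschitz domain $\Of$ and satisfies
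\begin{equation}\label{eq:ez}
e(z)_\parallel=F_\parallel,\qquad|e(z)N|\le\eps|FN| .
\end{equation}
Korn's inequality on $\Of$ gives $\|z\|_{H^1}\lesssim\mathcal N$. The bounds on $\eps^\theta v_\rf$ and $z$ imply $\|\Lambda_\eps v_\rf\|_\rf\lesssim\mathcal N$. This proves \eqref{eq:korn} and the first half of \eqref{eq:coerc}.

For the second half, only $\eps^{\nu_p}\phi_\rf$ needs to be estimated. If $\nu_p=\iota(\nu_\omega)$, it is controlled by $\fm_\eps$. If $\nu_p=\theta(\nK)$, then \eqref{eq:poin} gives $\eps^{\nu_p}\|\phi_\rf\|_\rf\lesssim\|\phi_+\|_{H^1}+\eps^{\iota(\nK)}\|\nabla^\eps\phi_\rf\|_\rf$. Finally, for fixed $\eps$, the norms of $\cP_\eps v$ and $\cQ_\eps\phi$ are equivalent to the $H^1$-norms of $v$ and $\phi$, so both spaces are closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apriori}]
Define $R_\eps\colon\cY\to X_\eps$ and $U^\el_\eps(t)\in X_\eps$ by
\[
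\fc_\eps(R_\eps\Psi,W)=\fb_\eps(\Psi,W),\qquad\fc_\eps(U_\eps^\el,W)=\ff_\eps(W)\qquad\text{for all }W\in X_\eps,
\]
and set
\[
\fs_\eps(P,\Psi):=\fm_\eps(P,\Psi)+\fc_\eps(R_\eps P,R_\eps\Psi),\qquad\fj_\eps:=\fs_\eps+\fk_\eps .
\]
Since $\fb_\eps(\Psi,U^\el_\eps)=\ff_\eps(R_\eps\Psi)$, problem \eqref{eq:weak} is equivalent to $U^\eps=R_\eps P^\eps+U_\eps^\el$ and
\begin{equation}\label{eq:red}
\fs_\eps(P^\eps(t)-P_0^\eps,\Psi)+\int_0^t\fk_\eps(P^\eps,\Psi)\,dt'=\int_0^t\bigl(\fq_\eps(\Psi)-\partial_t\ff_\eps(R_\eps\Psi)\bigr)dt'\qquad\text{for all }\Psi\in Y_\eps .
\end{equation}
By \eqref{eq:coerc}, $Y_\eps$ is a Hilbert space with the scalar product $\fj_\eps$, and
\begin{equation}\label{eq:J}
\|R_\eps\Psi\|_\cX^2+\|\phi\|_\rb^2\lesssim\fs_\eps(\Psi,\Psi),\qquad\|\Psi\|_\cY^2\lesssim\fj_\eps(\Psi,\Psi).
\end{equation}
Under either assumption, $\ff_\eps$ is bounded in $H^1(I;\cX')$, $\fq_\eps$ is bounded in $L^2(I;\cY')$, and $\fs_\eps(P_0^\eps,P_0^\eps)\lesssim1$. The assertion now follows from Lemma~\ref{lem:A1}.
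\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:6}

Closed subspaces $Z_\eps$ of a Hilbert space converge to a subspace $Z_0$ in the sense of Mosco if the following two conditions hold.
\begin{itemize}
\item[(M1)] Every weak limit of a sequence $z_k\in Z_{\eps_k}$ with $\eps_k\to0$ lies in $Z_0$.
\item[(M2)] Every $z\in Z_0$ is the strong limit of a family $z_\eps\in Z_\eps$.
\end{itemize}
The strong limits form a closed subspace. It therefore suffices to check (M2) on a set with dense span, and $Z_0$ is then automatically closed. The next two lemmas do not involve $\nu_\alpha$. For a function $g$ on $\Of$, we use the extension $\cL g$, which equals $g$ in $\Of$ and $(1-|s|)T_\pm g$ in $\Omega_\pm$.

\begin{lemma}\label{lem:X}
For every $\nC\in\R$, the spaces $X_\eps$ converge to $X_0$ in the sense of Mosco.
\end{lemma}

\begin{proof}
\emph{Step 1: (M1).} Let $\cP_\eps v^\eps\wto(v_\pm,v_\rf,F)$ along a sequence, and let $F^\eps:=\eps^\iota e^\eps(v^\eps_\rf)$. If $\nC>-1$, then $\iota>\theta=\nu_\parallel=\nu_N$. Hence $F^\eps_\parallel=\eps^{\iota-\theta}e_y(\eps^\theta v^\eps_{\rf,\parallel})\to0$ in the sense of distributions.

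If $\nC\ge1$, then $\eps^\theta v_\rf^\eps$ is bounded in $H^1_N$ by \eqref{eq:korn}. Passing to the limit in
\[
F^\eps=\sym\bigl((\eps\nabla_y,\partial_s)(\eps^\theta v^\eps_\rf)\bigr),\qquad T_\pm(\eps^\theta v_\rf^\eps)=\eps^\theta v_\pm^\eps|_\gamma
\]
gives the first two rows of Table~\ref{tab:X}.

If $\nC<1$, then $\|\partial_sv^\eps_\rf\|_\rf\to0$ by \eqref{eq:korn}. By \eqref{eq:poin} and the compactness of the bulk traces,
\begin{equation}\label{eq:vgamma}
v_+|_\gamma=v_-|_\gamma=:v_\gamma,\qquad v^\eps_\rf\to v_\gamma\ \text{ in }L^2(\Of)^n .
\end{equation}
This gives the third row.

Now let $\nC\le-1$. Along a subsequence, $z^\eps:=\eps^\iota(v^\eps_{\rf,\parallel},\eps v^\eps_{\rf,N})\wto z$ in $H^1(\Of)^n$, and $z$ vanishes on the lateral boundary. By \eqref{eq:ez}, $e(z)N=0$ and $e(z)_\parallel=F_\parallel$. Thus, $z=(\eta-s\nabla\tilde w,\tilde w)$ with functions $\eta,\tilde w$ on $\gamma$. The averages of $z$ over the lower and upper halves of the segments $(-a_-,a_+)$ belong to $H^1_0(\gamma)^n$, as one sees after a bi-Lipschitz change of variables to a cylinder. Their difference is $\pm\frac a2(\nabla\tilde w,0)$. Hence $\tilde w\in H^2_0(\gamma)$ and $\eta\in H^1_0(\gamma)^{n-1}$.

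It remains to compare $z$ with \eqref{eq:vgamma}. We have $v_{\rf,\parallel}=z_\parallel$. Moreover, $v_{\gamma,\parallel}=z_\parallel$ if $\nC=-1$, and $v_{\gamma,\parallel}=0$ if $\nC<-1$. Since $\tilde w=\lim\eps^{\iota+1}v^\eps_{\rf,N}$, there are three cases for the normal component:
\begin{itemize}
\item If $\nC>-3$, then $\tilde w=0$ and $v_{\rf,N}=v_{\gamma,N}$.
\item If $\nC=-3$, then $\tilde w=v_{\rf,N}=v_{\gamma,N}$.
\item If $\nC<-3$, then $\tilde w=v_{\rf,N}$ and $v_{\gamma,N}=0$.
\end{itemize}
These are the remaining rows.

\emph{Step 2: (M2).} In every regime, $(v_\pm,0,0)\in X_\eps$ for $v_\pm\in H^1_0(\Omega_\pm)^n$.

Let $\nC<1$, and take $\zeta\in C_c^\infty(\Of)^n$, $\eta\in C_c^\infty(\gamma)^{n-1}$, and $w\in C_c^\infty(\gamma)$. Since $\sym\nabla^\eps(-\eps s\nabla w,w)=-\eps s\nabla^2w$ in $\Of$, we obtain the strong convergences
\begin{align*}
\cP_\eps\bigl(\eps^{1-\iota}\cL\textstyle\int_{-\infty}^s\zeta\bigr)&\to(0,\,0,\,\zeta\odot N),\\
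\cP_\eps\bigl(\eps^{-\nu_\parallel}\cL(\eta,0)\bigr)&\to\bigl(\mathbf 1_{\nC\ge-1}(1-|s|)(\eta,0),\ (\eta,0),\ \mathbf 1_{\nC\le-1}\,e_y(\eta)\bigr),\\
\cP_\eps\bigl(\eps^{-\nu_N}\cL(-\eps s\nabla w,w)\bigr)&\to\bigl(\mathbf 1_{\nC\ge-3}(1-|s|)(0,w),\ (-\mathbf 1_{\nC\le-3}\,s\nabla w,w),\ -\mathbf 1_{\nC\le-3}\,s\nabla^2w\bigr).
\end{align*}
These limits and the elements $(v_\pm,0,0)$ span a dense subspace of $X_0$. Indeed, for a component with $\eta\in H^1_0$ or $w\in H^2_0$, we subtract $(1-|s|)$ times its bulk trace and approximate $\eta$ or $w$ by test functions. Each of the other bulk components is an arbitrary element of $H^1_0(\gamma\times(-1,1))$ and can itself be approximated by test functions.

Let $\nC\ge1$. By even reflection and approximation by test functions, the pairs with traces in $C_c^\infty(\gamma)^n$ are dense in $V_\rb$. We extend such a pair to $\Of$ by the affine interpolation $g$ of its traces. Its image under $\cP_\eps$ tends to $(v_\pm,g,\partial_sg\odot N)$ if $\nC=1$ and to $(v_\pm,0,0)$ if $\nC>1$. Moreover, $\cP_\eps(\eps^{-\theta}\cL g)\to(0,g,\partial_sg\odot N)$ for every Lipschitz function $g$ with compact support in $\Of$. Such functions are dense in $\{g\in H^1_N:T_\pm g=0\}\cong L^2(\gamma;H^1_0(0,1))$.
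\end{proof}

\begin{lemma}\label{lem:Y}
For every $\nK\in\R$, the spaces $Y_\eps$ converge to $Y_0$ in the sense of Mosco.
\end{lemma}

\begin{proof}
\emph{Step 1: (M1).} Let $\cQ_\eps\phi^\eps\wto(\phi_\pm,\phi_\rf,\xi)$, and let $\xi^\eps$ be the last component of $\cQ_\eps\phi^\eps$. Then
\[
\xi^\eps_\parallel=\eps^{\iota(\nK)-\nu_p}\nabla_y(\eps^{\nu_p}\phi_\rf^\eps),\qquad\xi_N^\eps=\eps^{\iota(\nK)-1-\nu_p}\partial_s(\eps^{\nu_p}\phi_\rf^\eps).
\]
The first exponent has the sign of $\nK+1$. The second is negative for $\nK<1$, zero for $1\le\nK\le\nu_\omega+2$, and positive otherwise. Hence $\eps^{\nu_p}\phi^\eps_\rf$ is bounded in $H^1_N$ for $\nK\le\nu_\omega+2$ and in $H^1(\Of)$ for $\nK\le-1$. Together with $T_\pm(\eps^{\nu_p}\phi^\eps_\rf)=\eps^{\nu_p}\phi^\eps_\pm|_\gamma$, this yields all conditions in Table~\ref{tab:Y} except the one on $\xi_\parallel$ for $\nK<-1$.

In that case, consider $\eps^{\iota(\nK)}\phi^\eps_\rf$, minus its mean value if $\Gamma_\rD=\emptyset$. By Poincar\'e's inequality, a subsequence converges weakly in $H^1(\Of)$. The limit $\psi$ is independent of $s$, so $\psi\in H^1_\rD(\gamma)$ and $\xi_\parallel=\nabla\psi$.

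\emph{Step 2: (M2).} We first record a density statement.
\begin{equation}\label{eq:dense}
\text{\parbox{0.82\textwidth}{The pairs with traces in $H^1_\rD(\gamma)$ are dense in $\Phi_\rb$. The same holds within the subspace of pairs with equal traces.}}
\end{equation}
To see this, regard a pair with equal traces as a function on $\gamma\times(-1,1)$; in general, reflect $\phi_+$ and $\phi_-$ evenly. Then mollify in the variable $s$ only, using a cutoff near $s=0$. This preserves the Dirichlet conditions, and the new trace is a weighted average in $s$, which belongs to $H^1_\rD(\gamma)$.

Pairs with zero traces lie in $Y_\eps$. For $\nK<1$, $\zeta\in C_c^\infty(\Of)$, and $\psi\in H^1_\rD(\gamma)$, we have
\begin{align*}
\cQ_\eps\bigl(\eps^{1-\iota(\nK)}\cL\textstyle\int_{-\infty}^s\zeta\bigr)&\to(0,0,\zeta N),\\
\cQ_\eps\cL\psi&\to\bigl((1-|s|)\psi,\ \psi,\ \mathbf 1_{\nK=-1}(\nabla\psi,0)\bigr)&&\text{if $\nK\ge-1$ or $\psi$ is constant},\\
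\cQ_\eps\bigl(\eps^{-\iota(\nK)}\cL\psi\bigr)&\to(0,0,(\nabla\psi,0))&&\text{if }\nK<-1 .
\end{align*}
For $\nK\ge1$, we extend pairs with traces in $H^1_\rD(\gamma)$ by the affine interpolation $g$. The limit is $(\phi_\pm,\mathbf 1_{\nu_p=0}\,g,\mathbf 1_{\nK=1}\partial_sg\,N)$. In addition, $\cQ_\eps(\eps^{-\nu_p}\cL g)\to(0,g,\mathbf 1_{\nK\le\nu_\omega+2}\,\partial_sg\,N)$ for Lipschitz functions $g$ with compact support in $\Of$. By \eqref{eq:dense}, these limits have dense span in $Y_0$.
\end{proof}

\begin{lemma}\label{lem:gal}
Let $Z_\eps\to Z_0$ in the sense of Mosco. For $\eps\ge0$, let $\fa_\eps$ be bounded bilinear forms on the ambient space that are uniformly coercive on $Z_\eps$. Assume that $\fa_\eps(z_\eps,\cdot)\to\fa_0(z,\cdot)$ in the dual norm whenever $z_\eps\to z$. If $\fh_\eps\to\fh_0$ in the dual norm, then the solutions $x_\eps\in Z_\eps$ of $\fa_\eps(x_\eps,\cdot)=\fh_\eps$ on $Z_\eps$ converge strongly to $x_0$.
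\end{lemma}

\begin{proof}
Choose $z_\eps\in Z_\eps$ with $z_\eps\to x_0$. The differences $r_\eps:=x_\eps-z_\eps$ are bounded, and $\|r_\eps\|^2\lesssim\fh_\eps(r_\eps)-\fa_\eps(z_\eps,r_\eps)$. The functionals on the right converge in norm to one that vanishes on $Z_0$. All weak cluster points of $r_\eps$ lie in $Z_0$, so the right-hand side tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By (M2), \eqref{eq:coerc} also holds for $\eps=0$. Hence the argument of Section~\ref{sec:5} shows that the limit problem has a unique solution.

By Lemmas~\ref{lem:X} and~\ref{lem:gal}, the solution operators $\cX'\to\cX$ associated with $\fc_\eps$ on $X_\eps$ converge strongly. Consequently, $U_\eps^\el\to U_0^\el$ in $H^1(I;\cX)$, and $R_\eps\Psi_\eps\to R_0\Psi$ whenever $\Psi_\eps\to\Psi$.

We apply Lemma~\ref{lem:A2} with $\cZ:=\cX\times\cY$ and $J_\eps\Psi:=(R_\eps\Psi,\Psi)$. Let $\fh=(\fh^\cX,\fh^\cY)\in\cZ'$, and let $W_\eps\in X_\eps$ solve $\fc_\eps(W_\eps,\cdot)=\fh^\cX$ on $X_\eps$. Then
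\[
\fh(J_\eps\,\cdot)=\fb_\eps(\cdot,W_\eps)+\fh^\cY,\qquad\fs_\eps(\Psi_\eps,\cdot)=\fm_\eps(\Psi_\eps,\cdot)+\fb_\eps(\cdot,R_\eps\Psi_\eps),
\]
and both converge in $\cY'$ if $\Psi_\eps$ converges. Lemmas~\ref{lem:Y} and~\ref{lem:gal}, applied to $\lambda\fs_\eps+\fk_\eps$, therefore give the stationary convergence required in Lemma~\ref{lem:A2}. The right-hand side of \eqref{eq:red} is given by $\fh_\eps:=(-\partial_t\ff_\eps,\fq_\eps)$, which converges in $L^2(I;\cZ')$.

For the initial value, choose $\tilde P^\eps_0\in Y_\eps$ with $\tilde P_0^\eps\to P_0$. The forms $\fm_\eps$ and $\fb_\eps$ involve only the $L^2$-norms of the pressure components. Hence $\fs_\eps(P_0^\eps-\tilde P_0^\eps,P_0^\eps-\tilde P_0^\eps)\to0$ and $U_0^\eps\to R_0P_0+U^\el_0(0)$. Moreover, $\tilde P_0^\eps=J_\eps^*\fh^0_\eps$ with the convergent functionals
\[
\fh_\eps^0(W,\Psi):=\fc_\eps(R_\eps\tilde P_0^\eps,W)+(\fm_\eps+\fk_\eps)(\tilde P_0^\eps,\Psi).
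\]
Lemma~\ref{lem:A2} and \eqref{eq:J} now show that $U^\eps$, $P^\eps$, and $p_\pm^\eps$ converge in the spaces stated in~(i). By (M1), the limits take values in $X_0\times Y_0$. Using the test functions provided by (M2), we pass to the limit in \eqref{eq:weak}. This proves~(i).

For (ii), Lemma~\ref{lem:A1} shows that $t\partial_tP^\eps$ solves the reduced equation with zero initial value and right-hand side
\[
\Psi\mapsto(t\partial_t\fh_\eps+\fh_\eps)(J_\eps\Psi)-\fk_\eps(P^\eps,\Psi).
\]
By (i), this is given by functionals that converge in $L^2(I;\cZ')$. A second application of Lemma~\ref{lem:A2} shows that $t\partial_tJ_\eps P^\eps$ converges in $L^2(I;\cZ)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:7}

Let Assumption~\ref{asm:B} hold, so that $\nC>1$. The forms $\fb_\eps$ are now unbounded as $\eps\to0$. We therefore work directly with the stationary energies. Set
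\[
\delta:=\eps^{(\nu_*-1)/2},\qquad\kappa:=\eps^{(\nK-1)/2},\qquad D:=\eps\nabla^\eps=(\eps\nabla_y,\partial_s)\ \text{ in }\Of .
\]
The last components of $\cQ_\eps\phi$ and $\cP_\eps v$ are $\xi=\kappa D\phi_\rf$ and $F=\eps^\theta\sym Dv_\rf$. The fracture part of $\fb_\eps$ is
\begin{equation}\label{eq:bf}
\alpha_\rf\,\delta^{-1}\ip{\phi_\rf}{\tr F}_\rf=\alpha_\rf\,\eps^{\nu_\alpha}\ip{\phi_\rf}{D\cdot v_\rf}_\rf .
\end{equation}
Define $R^\circ\colon Y^\circ\to V_\rb$ by $\fc^\circ(R^\circ\phi,\cdot)=\fb^\circ(\phi,\cdot)$, and let $\fs^\circ(p,\phi):=\fm^\circ(p,\phi)+\fc^\circ(R^\circ p,R^\circ\phi)$. With values in $\cZ:=V_\rb\times\Phi_\rb\times L^2(\Of)$, we set
\[
J_\eps\Psi:=\bigl((R_\eps\Psi)_\pm,\phi_\pm,\phi_\rf\bigr),\qquad J^\circ\phi:=(R^\circ\phi,\phi_\pm,\phi_\gamma).
\]

Fix $\lambda\ge1$ and consider
\[
\cE_\eps(\Psi):=(\lambda\fs_\eps+\fk_\eps)(\Psi,\Psi),\qquad\cE^\circ(\phi):=(\lambda\fs^\circ+\fk^\circ+\sqrt\lambda\,\ft^\circ)(\phi,\phi).
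\]
The functional $\cE^\circ$ is equivalent to the squared norm of $Y^\circ$. Indeed, $\|\phi_\gamma\|_\gamma$ is controlled by the storage term if $\nu_\omega=-1$ and by the traces if $\nK\le1$.

Both energies consist of four parts. The first three are the bulk elastic energy, the bulk pressure terms, and the fracture storage term. The fourth part of $\cE_\eps(\Psi)$ is
\[
\|Z\|_\lambda^2:=\lambda\ip{\C E}{E}_\rf+K_\rf\|\xi\|_\rf^2,\qquad Z:=(E,\xi),
\]
where $E$ and $\xi$ are the last components of $R_\eps\Psi$ and $\Psi$. The fourth part of $\cE^\circ(\phi)$ is
\[
\cE_\gamma(\phi):=\ip{(\lambda B_\gamma+K_\gamma)\nabla\phi_\gamma}{\nabla\phi_\gamma}_\gamma+\sqrt\lambda\,\ft^\circ(\phi,\phi).
\]

Let $d_\pm:=a_\pm\mp s$ be the distances to the faces of $\Of$. For $\nK>1$, we introduce boundary layers by
\[
\ell:=\kappa\delta\,\frac{\sqrt{K_\rf M_\rf}}{\alpha_\rf\sqrt\lambda}\to0,\qquad\chi_\pm:=(1-d_\pm/a)\,e^{-d_\pm/\ell}.
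\]
The function $\chi_\pm$ equals one on its own face and zero on the opposite one. Uniformly in $y$,
\begin{equation}\label{eq:chi}
D\chi_\pm=\pm\ell^{-1}\chi_\pm N+O(1+\eps/\ell)\,e^{-d_\pm/\ell},\qquad\overline{\chi_\pm^2}=\tfrac\ell2(1+o(1)),\qquad\overline{\chi_+\chi_-}=o(\ell).
\end{equation}
For $h=(h_+,h_-)\in L^2(\gamma)^2$, let
\[
\Theta^\eps[h]:=\sum_\pm h_\pm\chi_\pm\Bigl(\frac{\alpha_\rf}{M_\rf\delta}\,N\otimes N,\ \pm\frac\kappa\ell\,N\Bigr).
\]
The length $\ell$ is chosen such that
\begin{equation}\label{eq:ell}
\frac{\lambda\alpha_\rf^2}{M_\rf\delta^2}=\frac{K_\rf\kappa^2}{\ell^2},\qquad\frac{K_\rf\kappa^2}{\ell}=\frac\kappa\delta\sqrt\lambda\,\tau .
\end{equation}
Consequently,
\begin{equation}\label{eq:Theta}
\|\Theta^\eps[h]\|_\lambda^2=\frac\kappa\delta\bigl(\sqrt\lambda\,\tau\|h\|_\gamma^2+o(1)\bigr).
\end{equation}
If $\nK\ge\nu_*$, then $\kappa\le\delta$. In this case, $\Theta^\eps[h]$ is bounded and concentrates at the faces, so $\Theta^\eps[h]\wto0$.

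\begin{lemma}\label{lem:low}
Let $\Psi^\eps=\cQ_\eps\phi^\eps$ satisfy $\cE_\eps(\Psi^\eps)\lesssim1$ along a sequence $\eps\to0$. Then, along a subsequence, $J_\eps\Psi^\eps\wto J^\circ\phi$ for some $\phi\in Y^\circ$, $Z^\eps\wto Z$, and
\begin{equation}\label{eq:low}
\liminf\|Z^\eps\|_\lambda^2\ge\|Z\|_\lambda^2+\sqrt\lambda\,\ft^\circ(\phi,\phi)\ge\cE_\gamma(\phi).
\end{equation}
In particular, $\liminf\cE_\eps(\Psi^\eps)\ge\cE^\circ(\phi)$.
\end{lemma}

\begin{proof}
By \eqref{eq:J} and Lemmas~\ref{lem:X} and~\ref{lem:Y}, we may assume that
\[
\Psi^\eps\wto(\phi_\pm,\phi_\rf,\xi)\in Y_0,\qquad R_\eps\Psi^\eps\wto(u_\pm,u_\rf,E)\in X_0 .
\]
Since $E=\partial_su_\rf\odot N$,
\begin{equation}\label{eq:CE}
\C E:E=\mu_\rf|\partial_su_{\rf,\parallel}|^2+M_\rf|\partial_su_{\rf,N}|^2 .
\end{equation}

\emph{Step 1: the interior of the fracture.} We test the definition of $R_\eps\Psi^\eps$ with $\cP_\eps(\eps^{-\theta}\cL g)$ and obtain
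\begin{equation}\label{eq:star}
\alpha_\rf\ip{\phi^\eps_\rf}{D\cdot g}_\rf=\delta\ip{\C E^\eps}{Dg}_\rf\qquad\text{for all }g\in H^1_0(\Of)^n .
\end{equation}
Letting $\eps\to0$ gives $\partial_s\phi_\rf=0$, so $\phi_\rf=\phi_\gamma(y)$. For $g_N=0$, we can divide \eqref{eq:star} by $\eps$. If $\nu_*>3$, then $\delta/\eps\to0$, so $\phi_\gamma$ is constant. If $\nu_*=3$, then $\delta=\eps$ and
\[
\alpha_\rf\ip{\phi_\gamma}{\dv_yg_\parallel}_\rf=\mu_\rf\ip{\partial_su_{\rf,\parallel}}{\partial_sg_\parallel}_\rf .
\]
Choose $g_\parallel=d_+d_-\psi$, where $\psi$ is Lipschitz with compact support in $\gamma$. Since $\overline{d_+d_-}=a^3/6$, we find that $\phi_\gamma\in H^1(\gamma)$ and
\[
-\tfrac16\alpha_\rf a^3\,\nabla\phi_\gamma=\mu_\rf\,\overline{\partial_su_{\rf,\parallel}\,\partial_s(d_+d_-)} .
\]
We have $\overline{|\partial_s(d_+d_-)|^2}=a^3/3$. The Cauchy--Schwarz inequality and \eqref{eq:CE} thus give $\ip{\C E}E_\rf\ge\ip{B_\gamma\nabla\phi_\gamma}{\nabla\phi_\gamma}_\gamma$. If $\nK=-1$, then $\xi_\parallel=\nabla\phi_\gamma$. This proves the second inequality in \eqref{eq:low}.

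\emph{Step 2: the bulk displacement.} Take $v\in V_\rb$ with traces in $C_c^\infty(\gamma)^n$ and extend it to $\Of$ by affine interpolation. Its scaled strain $F$ tends to zero, and \eqref{eq:bf} tends to $\alpha_\gamma\ip{\phi_\gamma}{\jump v\cdot N}_\gamma$. Hence $\fc^\circ(u,v)=\fb^\circ(\phi,v)$. By density, this holds for all $v\in V_\rb$.

\emph{Step 3: the boundary layers.} If $\nK\le1$, then $\phi_\pm|_\gamma=\phi_\gamma$ by Table~\ref{tab:Y}. Let $1<\nK\le\nu_*$ and $h_\pm\in C_c^\infty(\gamma)$. Integrating $h_\pm\partial_s(\chi_\pm\phi^\eps_\rf)$ over $\Of$ gives
\[
\ip{h_\pm}{\phi^\eps_\pm}_\gamma=\pm\kappa^{-1}\ip{h_\pm\chi_\pm}{\xi^\eps_N}_\rf\pm\ip{\phi^\eps_\rf}{h_\pm\partial_s\chi_\pm}_\rf .
\]
To evaluate the last term, we insert $g=h_\pm(\chi_\pm-1+d_\pm/a)N$ into \eqref{eq:star}. By \eqref{eq:chi}, $Dg=\pm\ell^{-1}h_\pm\chi_\pm N\otimes N+r$ with $\|r\|_\rf\lesssim1+\eps\ell^{-1/2}$. Since $\delta\le\kappa$, we have $\delta\|r\|_\rf\to0$. Therefore,
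\[
\ip{h_\pm}{\phi^\eps_\pm}_\gamma-\ip{h_\pm/a}{\phi^\eps_\rf}_\rf=\pm\frac1\kappa\ip{h_\pm\chi_\pm}{\xi^\eps_N}_\rf+\frac{\delta}{\alpha_\rf\ell}\ip{h_\pm\chi_\pm}{(\C E^\eps)N\cdot N}_\rf+o(1).
\]
Summing over both faces and using \eqref{eq:ell}, we obtain
\begin{equation}\label{eq:key}
\sqrt\lambda\,\tau\sum_\pm\ip{h_\pm}{\phi_\pm-\phi_\gamma}_\gamma=\lim_{\eps\to0}\frac\delta\kappa\,\ip{Z^\eps}{\Theta^\eps[h]}_\lambda .
\end{equation}
If $\nK<\nu_*$, the expression on the right is $O(\sqrt{\delta/\kappa})\to0$ by \eqref{eq:Theta}, so $\phi_\pm|_\gamma=\phi_\gamma$. Together with Step~1 and Table~\ref{tab:Y}, this shows that $\phi\in Y^\circ$ in all cases.

For $\nK\ne\nu_*$, the first inequality in \eqref{eq:low} is weak lower semicontinuity. For $\nK=\nu_*$, we use \eqref{eq:Theta}, \eqref{eq:key}, and $\Theta^\eps[h]\wto0$ to find
\begin{align*}
\|Z^\eps\|_\lambda^2&\ge2\ip{Z^\eps}{Z+\Theta^\eps[h]}_\lambda-\|Z+\Theta^\eps[h]\|_\lambda^2\\
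&\to\|Z\|_\lambda^2+\sqrt\lambda\,\tau\sum_\pm\bigl(2\ip{h_\pm}{\phi_\pm-\phi_\gamma}_\gamma-\|h_\pm\|_\gamma^2\bigr).
\end{align*}
The supremum over $h$ gives \eqref{eq:low}. The other three parts of the energy are weakly lower semicontinuous.
\end{proof}

\begin{lemma}\label{lem:up}
For every $\phi$ in a dense subspace of $Y^\circ$, there are $\Psi^\eps\in Y_\eps$ such that $J_\eps\Psi^\eps\wto J^\circ\phi$ and $\limsup\cE_\eps(\Psi^\eps)\le\cE^\circ(\phi)$.
\end{lemma}

\begin{proof}
By \eqref{eq:dense}, the elements with $\phi_\gamma,\phi_\pm|_\gamma\in H^1_\rD(\gamma)$ are dense in $Y^\circ$. For such an element, let $h_\pm:=\phi_\pm|_\gamma-\phi_\gamma$ and
\[
\phi^\eps_\rf:=\phi_\gamma+h_+\chi_++h_-\chi_-,\qquad\Psi^\eps:=\cQ_\eps(\phi_\pm,\phi_\rf^\eps),\qquad(E^*,\xi^*):=\Theta^\eps[h].
\]
If $\nK<\nu_*$, then $h=0$ and all boundary layer terms are absent. Otherwise, $\kappa\le\delta$ and $\ell\lesssim\delta^2$. In both cases, $\phi_\rf^\eps\to\phi_\gamma$ in $L^2(\Of)$, and \eqref{eq:chi} gives
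\begin{equation}\label{eq:xi}
K_\rf\|\xi^\eps\|_\rf^2=\ip{K_\gamma\nabla\phi_\gamma}{\nabla\phi_\gamma}_\gamma+K_\rf\|\xi^*\|_\rf^2+o(1).
\end{equation}

\emph{Step 1: expansion of the coupling term.} Let $v\in V$ and $W=\cP_\eps v$. For $g\in H^1(\Of)$, the divergence theorem gives
\begin{equation}\label{eq:div}
\ip{g}{\dv_yv_{\rf,\parallel}}_\rf=-\ip{\nabla_yg}{v_{\rf,\parallel}}_\rf-\sum_\pm\ip{T_\pm g\,\nabla a_\pm}{v_{\pm,\parallel}}_\gamma .
\end{equation}
With $g=\phi_\gamma$, we see that the contribution of $\phi_\gamma$ to \eqref{eq:bf} is
\[
\alpha_\rf\,\eps^{\nu_\alpha}\ip{\phi_\gamma}{\jump v\cdot N}_\gamma-\alpha_\rf\frac\eps\delta\ip{\nabla\phi_\gamma}{\eps^\theta v_{\rf,\parallel}}_\rf+O(\eps)\|W\|_\cX .
\]
The middle term is $o(1)\|W\|_\cX$ if $\nu_*<3$, and it vanishes if $\nu_*>3$.

Next, $\C(N\otimes N):F=M_\rf\tr F-2\mu_\rf\tr F_\parallel$. Hence the contribution of the boundary layers to \eqref{eq:bf} is
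\[
\ip{\C E^*}{F}_\rf+\frac{2\mu_\rf\alpha_\rf}{M_\rf}\,\eps^{1+\nu_\alpha}\sum_\pm\ip{h_\pm\chi_\pm}{\dv_yv_{\rf,\parallel}}_\rf .
\]
We apply \eqref{eq:div} to the last term and use
\[
|\nabla_y(h_\pm\chi_\pm)|\lesssim(|\nabla h_\pm|+\ell^{-1}|h_\pm|)\,e^{-d_\pm/\ell},\qquad|v_\rf|\le|T_\pm v_\rf|+\bigl(d_\pm\overline{|\partial_sv_\rf|^2}\bigr)^{1/2}.
\]
By \eqref{eq:korn}, that term is bounded by a constant times
\[
\eps^{1+\nu_\alpha}\bigl(1+\ell^{1/2}\eps^{-\theta}\bigr)\|W\|_\cX=\eps\bigl(\eps^{\nu_\alpha}+\ell^{1/2}/\delta\bigr)\|W\|_\cX\lesssim\eps\|W\|_\cX .
\]
Altogether, uniformly in $W$,
\begin{equation}\label{eq:bexp}
\fb_\eps(\Psi^\eps,W)=\fb^\circ(\phi,v)-\mathbf 1_{\nu_*=3}\,\alpha_\rf\ip{\nabla\phi_\gamma}{\eps^\theta v_{\rf,\parallel}}_\rf+\ip{\C E^*}F_\rf+o(1)\|W\|_\cX .
\end{equation}

\emph{Step 2: the elastic energy.} By \eqref{eq:bexp}, $\tilde U^\eps:=R_\eps\Psi^\eps$ is bounded in $\cX$. Lemma~\ref{lem:low} thus gives $J_\eps\Psi^\eps\wto J^\circ\phi$. Consider any subsequence with $\tilde U^\eps\wto(u_\pm,u_\rf,E)\in X_0$. We write
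\[
\fc_\eps(\tilde U^\eps,\tilde U^\eps)=2\fb_\eps(\Psi^\eps,\tilde U^\eps)-\fc_\eps(\tilde U^\eps,\tilde U^\eps),
\]
insert \eqref{eq:bexp}, and complete the square in $E^\eps-E^*$, which converges weakly to $E$. This yields
\begin{multline*}
\limsup\bigl(\fc_\eps(\tilde U^\eps,\tilde U^\eps)-\ip{\C E^*}{E^*}_\rf\bigr)\\
\le\bigl[2\fb^\circ(\phi,u)-\fc^\circ(u,u)\bigr]+\bigl[-2\cdot\mathbf 1_{\nu_*=3}\,\alpha_\rf\ip{\nabla\phi_\gamma}{\overline{u_{\rf,\parallel}}}_\gamma-\ip{\C E}E_\rf\bigr].
\end{multline*}
The first bracket is at most $\fc^\circ(R^\circ\phi,R^\circ\phi)$. Since $T_\pm u_\rf=0$, we have $2\overline{u_{\rf,\parallel}}=\overline{\partial_su_{\rf,\parallel}\,\partial_s(d_+d_-)}$ and therefore $|\overline{u_{\rf,\parallel}}|^2\le\frac{a^3}{12}\overline{|\partial_su_{\rf,\parallel}|^2}$. By \eqref{eq:CE} and Young's inequality, the second bracket is at most $\ip{B_\gamma\nabla\phi_\gamma}{\nabla\phi_\gamma}_\gamma$.

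Finally, $\|\Theta^\eps[h]\|_\lambda^2\to\sqrt\lambda\,\ft^\circ(\phi,\phi)$ by \eqref{eq:Theta}. Together with \eqref{eq:xi}, this proves the lemma.
\end{proof}

\begin{lemma}\label{lem:stat}
Let $\fh\in\cZ'$. Let $\Psi^\eps\in Y_\eps$ and $\phi\in Y^\circ$ be the solutions of
\[
(\lambda\fs_\eps+\fk_\eps)(\Psi^\eps,\cdot)=\fh(J_\eps\,\cdot),\qquad(\lambda\fs^\circ+\fk^\circ+\sqrt\lambda\,\ft^\circ)(\phi,\cdot)=\fh(J^\circ\cdot).
\]
Then $J_\eps\Psi^\eps\to J^\circ\phi$ strongly in $\cZ$.
\end{lemma}

\begin{proof}
The two solutions are the unique minimizers of $\cE_\eps-2\fh\circ J_\eps$ and $\cE^\circ-2\fh\circ J^\circ$, and $\cE_\eps(\Psi^\eps)\lesssim1$. By Lemmas~\ref{lem:low} and~\ref{lem:up}, every weak cluster point of $J_\eps\Psi^\eps$ is the image of a minimizer of the limit functional. Hence $J_\eps\Psi^\eps\wto J^\circ\phi$, and
\[
\cE_\eps(\Psi^\eps)=\fh(J_\eps\Psi^\eps)\to\fh(J^\circ\phi)=\cE^\circ(\phi).
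\]
Each of the four parts of the energy satisfies its own lower bound, so each converges. This gives strong convergence of the bulk components in $H^1$. If $\nu_\omega=-1$, it also gives strong convergence of $\phi^\eps_\rf$ in $L^2$.

Otherwise, $\nK\le1$. Then \eqref{eq:low} and $\|Z^\eps\|_\lambda^2\to\cE_\gamma(\phi)$ imply that $Z^\eps\to Z$ strongly along the subsequences of Lemma~\ref{lem:low}. Thus, $\partial_s\phi^\eps_\rf=\kappa^{-1}\xi^\eps_N$ converges strongly, and its limit is $\partial_s\phi_\gamma=0$. We conclude with \eqref{eq:poin}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemmas~\ref{lem:X} and~\ref{lem:gal}, the bulk part of $U^\el_\eps$ converges in $H^1(I;V_\rb)$ to the solution $u^\el$ of $\fc^\circ(u^\el,\cdot)=\ip f\cdot_\rb$. The right-hand side of \eqref{eq:red} is $\int_0^t\fh_\eps(J_\eps\Psi)\,dt'$, where $\fh_\eps\to\fh$ in $L^2(I;\cZ')$ and
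\[
\fh(v,\phi_\pm,\phi_\rf):=\ip q\phi_\rb+\ip{q^\eff}{\phi_\rf}_\rf-\ip{\partial_tf}v_\rb .
\]
As in Section~\ref{sec:5}, problem \eqref{eq:weakB} is equivalent to $u=R^\circ p+u^\el$ and
\begin{equation}\label{eq:redB}
\fs^\circ(p(t),\phi)+\int_0^t\Bigl(\fk^\circ(p,\phi)+\frac{\ft^\circ(p(t'),\phi)}{\sqrt{\pi(t-t')}}\Bigr)dt'=\int_0^t\fh(J^\circ\phi)\,dt' .
\end{equation}

\emph{Step 1: convergence.} We extend $\fh_\eps$ and $\fh$ by zero and solve \eqref{eq:red} for all $t>0$. Lemma~\ref{lem:A1} gives $\int_0^t\fj_\eps(P^\eps,P^\eps)\,dt'\lesssim e^{2t}$. By Lemmas~\ref{lem:stat} and~\ref{lem:A2}, $J_\eps P^\eps$ converges in $L^2(0,T';\cZ)$ for every $T'>0$. By \eqref{eq:J}, the bulk displacement in $H^1$ and the bulk pressure head in $L^2$ converge uniformly on $[0,T']$.

Along a subsequence, $J_\eps P^\eps(t)$ converges for almost all $t$. Fatou's lemma and Lemma~\ref{lem:low} with $\lambda=1$ show that the limit has the form $J^\circ p(t)$ with $\int_0^t\|p\|^2_{Y^\circ}\,dt'\lesssim e^{2t}$.

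\emph{Step 2: identification.} For $\lambda>1$, the Laplace transform of $P^\eps$ satisfies
\[
(\lambda\fs_\eps+\fk_\eps)(\hat P^\eps(\lambda),\cdot)=\hat\fh_\eps(\lambda)(J_\eps\,\cdot).
\]
By the exponential bound, $J_\eps\hat P^\eps(\lambda)\to J^\circ\hat p(\lambda)$. Since $\hat\fh_\eps(\lambda)\to\hat\fh(\lambda)$ in $\cZ'$, Lemma~\ref{lem:stat} yields
\[
\bigl(\fs^\circ+\lambda^{-1}\fk^\circ+\lambda^{-1/2}\ft^\circ\bigr)(\hat p(\lambda),\cdot)=\lambda^{-1}\hat\fh(\lambda)(J^\circ\cdot).
\]
The function $\lambda^{-1/2}$ is the Laplace transform of $(\pi t)^{-1/2}$. Injectivity of the transform now gives \eqref{eq:redB}.

\emph{Step 3: uniqueness.} Let $p\in L^2(I;Y^\circ)$ solve \eqref{eq:redB} with $\fh=0$. We choose $\phi=p(t)$ and integrate over $I$. The term with $\fk^\circ$ equals $\frac12\fk^\circ(\int_Ip,\int_Ip)\ge0$. The term with $\ft^\circ$ is nonnegative because $|t|^{-1/2}$ has a positive Fourier transform. Hence $\fs^\circ(p,p)=0$ almost everywhere, and so $p_\pm=0$. Finally, $p_\gamma=0$ follows from the storage term if $\nu_\omega=-1$ and from $p_\gamma=p_\pm|_\gamma$ if $\nK\le1$.
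\end{proof}

\appendix
\section{Existence and Convergence for Degenerate Evolution Equations}\label{sec:A}

Let $Y$ be a separable Hilbert space with scalar product $\fj=\fs+\fk$, where $\fs$ and $\fk$ are symmetric and nonnegative. Define the self-adjoint operator $0\le S\le1$ by $\fj(S\,\cdot,\cdot)=\fs$. For $P_0\in Y$ and $H\in L^2(I;Y)$, consider
\begin{equation}\label{eq:evol}
\fs(P(t)-P_0,\Psi)+\int_0^t\fk(P,\Psi)\,dt'=\int_0^t\fj(H,\Psi)\,dt'\qquad\text{for all }\Psi\in Y .
\end{equation}

\begin{lemma}\label{lem:A1}
Problem \eqref{eq:evol} has a unique solution $P\in L^2(I;Y)$. It satisfies $S^{1/2}P\in C(\overline I;Y)$ and
\[
\fs(P(t),P(t))+\int_0^t\|P\|^2\,dt'\le e^{2t}\Bigl(\fs(P_0,P_0)+\int_0^t\|H\|^2\,dt'\Bigr).
\]
If $H\in H^1(I;Y)$, then $t\partial_tP$ solves \eqref{eq:evol} with initial value $0$ and right-hand side $t\partial_tH+H-(1-S)P$.
\end{lemma}

\begin{proof}
By the spectral theorem, we may assume that $Y$ is an $L^2$-space on which $S$ is multiplication by a function $\varsigma$ with values in $[0,1]$. Then \eqref{eq:evol} is the family of scalar problems
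\[
\varsigma\,\partial_tP+(1-\varsigma)P=H,\qquad\varsigma P(0)=\varsigma P_0 .
\]
Each has a unique solution, which equals $H$ where $\varsigma=0$. Multiplication by $2P$ gives $\partial_t(\varsigma P^2)+P^2\le H^2+2\varsigma P^2$. Gronwall's lemma and integration over the measure space yield the estimate, and continuity follows by dominated convergence. The last assertion is obtained by differentiating the scalar equation and multiplying by $t$.
\end{proof}

Now let all these objects depend on $\eps$. Let $\cZ$ be a fixed Hilbert space, and let $J_\eps\colon Y_\eps\to\cZ$ be uniformly bounded. For $\fh\in\cZ'$, define $J_\eps^*\fh\in Y_\eps$ by $\fj_\eps(J_\eps^*\fh,\cdot)=\fh(J_\eps\,\cdot)$.

\begin{lemma}\label{lem:A2}
Assume that, for all $\lambda\ge1$ and $\fh\in\cZ'$, the solutions $\Psi^\eps$ of $(\lambda\fs_\eps+\fk_\eps)(\Psi^\eps,\cdot)=\fh(J_\eps\,\cdot)$ are such that $J_\eps\Psi^\eps$ converges in $\cZ$. Let $H_\eps=J_\eps^*\fh_\eps$, where $\fh_\eps$ converges in $L^2(I;\cZ')$. Let $P_0^\eps-J_\eps^*\fh^0$ tend to zero in the seminorm induced by $\fs_\eps$ for some $\fh^0\in\cZ'$.

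Then the solutions of \eqref{eq:evol} are such that $J_\eps P^\eps$ converges in $L^2(I;\cZ)$. If $A$ is a bounded operator from $\cZ$ to a Hilbert space with $\|AJ_\eps\Psi\|^2\lesssim\fs_\eps(\Psi,\Psi)$, then $AJ_\eps P^\eps$ converges uniformly on $\overline I$.
\end{lemma}

\begin{proof}
Let $r_\lambda(\varsigma):=(1+(\lambda-1)\varsigma)^{-1}$. The hypothesis says that $J_\eps r_\lambda(S_\eps)J_\eps^*\fh$ converges. The functions $r_\lambda$ span a dense subspace of $C([0,1])$: if a measure annihilates all of them, expanding at $\lambda=1$ shows that its moments vanish. Hence $J_\eps\varphi(S_\eps)J_\eps^*\fh$ converges for every $\varphi\in C([0,1])$.

The functions $e^{\lambda t}$, $\lambda=1,2,\dots$, span a dense subspace of $L^2(I)$. By linearity, Lemma~\ref{lem:A1}, and the Cauchy criterion, we may therefore assume that $P_0^\eps=J_\eps^*\fh^0$ and $\fh_\eps(t)=e^{\lambda t}\fh^1$. Let $\varphi_0:=1$. For $t>0$, let $\varphi_t(\varsigma):=\exp(-t(1-\varsigma)/\varsigma)$ and $\varphi_t(0):=0$, so that $\varphi_t\in C([0,1])$. Then
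\[
P^\eps(t)=\varphi_t(S_\eps)J_\eps^*\fh^0+\bigl(e^{\lambda t}-\varphi_t(S_\eps)\bigr)r_\lambda(S_\eps)J_\eps^*\fh^1 .
\]
Thus, $J_\eps P^\eps(t)$ is uniformly bounded and converges for every $t$, which gives convergence in $L^2(I;\cZ)$. Since $\varsigma|\varphi_t(\varsigma)-\varphi_{t'}(\varsigma)|^2\le|t-t'|$, the functions $AJ_\eps P^\eps$ are equicontinuous. Their convergence is therefore uniform.
\end{proof}

\end{document}
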